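\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Averaged length functions]{Averaged length functions and quantum
metrics on crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klisse determined when the spectral triple of Hawkins, Skalski, White, and
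Zacharias on a crossed product is a spectral metric space, provided that the
acting group has a finite index subgroup which is separated with respect to the
length function. In particular, it is one if the subgroup has finite commutator
subgroup. We give a short proof of the whole theorem, for both parities at once,
by averaging the length function over right translations and applying one smooth
Fourier cutoff. For finite commutator subgroups we add a second argument, a
telescoping sum, which works for all length functions with bounded doubling.
\end{abstract}


\maketitle

\section*{Introduction}

A spectral triple $(\cA,\cH,D)$ on a unital C$^\ast$-algebra allows one to
measure the distance between two states, by Connes' formula \cite{Connes89}
\[
(\omega,\omega')\mapsto
\sup\{|\omega(a)-\omega'(a)| \mid a\in\cA,\ \|[D,a]\|\leq 1\}.
\]
Rieffel's theory of compact quantum metric spaces \cite{Rieffel98} concerns the
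case in which this distance induces the weak-$\ast$ topology. The triple is then
called a \emph{spectral metric space}.

Given a spectral metric space on $A$ and a metrically equicontinuous action of a
group $G$ with a proper length function $\ell$, Hawkins, Skalski, White, and
Zacharias \cite{HSWZ13} built a spectral triple on $A\rtimes_{\alpha,r}G$. They
asked whether it is again a spectral metric space, and proved this for $\Z$ with
its usual length. Klisse \cite[Theorems 2.13 and 2.15]{Klisse} obtained the
following answer. Here \emph{separated} means that invariant means, applied to
the increments of $\ell$, produce a spanning set of real homomorphisms; see
Definition \ref{Separated}.

\begin{theorem*}[see Theorem \ref{Main}]
Let $(\cA,\cH_A,D_A)$ be an odd or even spectral metric space on a separable
unital C$^\ast$-algebra $A$. Let $\alpha$ be a metrically equicontinuous action
on $A$ of a finitely generated group $G$ with a proper length function $\ell$,
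and let $H\leq G$ be a finite index subgroup which is separated with respect to
$\ell|_H$. The triple of \cite{HSWZ13} is a spectral metric space if and only
if, for each $g\in G$, the set
\[
\{x\in C_c([H,H]g,\cA) \mid \|[D_A\otimes1,x]\|\leq1,\
\|[1\otimes M_\ell,x]\|\leq1\}
\]
has totally bounded image in $(A\rtimes_{\alpha,r}G)/\C1$. This condition holds
whenever $[H,H]$ is finite.
\end{theorem*}

The proof in \cite{Klisse} develops Rieffel's method for $\Z^m$
\cite{Rieffel02}. It places the commutators $[1\otimes M_\ell,x]$ in an algebra
built from the horofunction compactification, and uses a tensor product
embedding and Fell's absorption principle to apply invariant means to them.
After a reduction to cosets of $H$, it truncates $x$ by induction on the rank of
$H/[H,H]$. Each step uses a variant of an inequality of Ozawa and Rieffel
\cite{OzawaRieffel} and new bounds on both commutators. The last assertion can
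also be deduced from a later theorem of Austad, Kaad, and Kyed
\cite[Theorem C]{AKK}, which for amenable groups reduces the question to $A=\C$.
That case must then be supplied by the theorem of Christ and Rieffel
\cite[Theorem 1.4]{ChristRieffel} on length functions with bounded doubling.

The purpose of this article is to give a direct proof. We apply the mean to the
length function itself. Replacing $\ell$ by a right translate does not change
$\|[1\otimes M_\ell,x]\|$, so replacing it by an average $f$ of right translates
cannot increase this norm. For an invariant mean on $H$, the function $f$ is
additive along $H$. Hence, in the matrix rows indexed by $H$, conjugation by
$e^{if}$ just multiplies the Fourier coefficients of $x$ by phases. Integrating
these conjugations against a Schwartz function cuts $x$ down to finitely many
cosets of $[H,H]$ in one step. No compactification, auxiliary C$^\ast$-algebra or
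induction is needed. Apart from the existence of the triple, we quote only
Rieffel's total boundedness criterion.

The idea of extracting homomorphisms from invariant means is Klisse's, and
smoothing along a group of automorphisms is a classical device, used for quantum
metrics in \cite{Rieffel98}. Right translations are exploited in
\cite[Section 3]{ChristRieffel}, and our last step, for finitely supported
elements, follows \cite[Theorem 2.11]{HSWZ13} and \cite{Klisse}. For a related
comparison of commutator seminorms on direct products, see the geodesic
cancellation of Austad and Kyed \cite{AustadKyed}, which they attribute to Kaad
in the case of $\Z$.

If only the last assertion of the theorem is wanted, the averaging and the
Fourier integral can be avoided too. We show that two elementary estimates from
\cite{ChristRieffel}, combined with a telescoping sum, give the following
consequence of \cite{ChristRieffel} and \cite{AKK} in less than a page. It
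contains that assertion, as well as the result on virtually Abelian groups in
\cite[Corollary 3.5]{Klisse}.

\begin{corollary*}[see Corollary \ref{DoublingCorollary}]
Let $(\cA,\cH_A,D_A)$ be an odd or even spectral metric space, acted on
metrically equicontinuously by a group with a proper length function of bounded
doubling. Then the triple of \cite{HSWZ13} is a spectral metric space.
\end{corollary*}

\noindent\emph{Structure.} Section \ref{Preliminaries} fixes the definitions.
Section \ref{CrossedProducts} contains the complete proof of the theorem.
Section \ref{Doubling}, on which that proof does not depend, treats bounded
doubling.

\section{Preliminaries}\label{Preliminaries}

\subsection{General notation}

Groups are countable and discrete, with neutral element $e$. We write $\#S$ for
the cardinality of a set $S$ and $|\theta|$ for the $1$-norm of $\theta\in\R^m$.
For a Hilbert space $\mathcal K$, we identify operators on
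$\mathcal K\otimes\ell^2(G)$ with $G\times G$ matrices over
$\mathcal B(\mathcal K)$. The norm of such a matrix is the supremum of the norms
of its finite submatrices. For $S\subseteq G$, the projection onto
$\mathcal K\otimes\ell^2(S)$ is denoted by $P_S$.

A subset of a unital C$^\ast$-algebra $B$ is \emph{totally bounded modulo
scalars} if its image in $B/\C1$ is totally bounded. Finite linear combinations
of such sets have the same property, and so does any set which lies within
arbitrarily small distance of such sets. A bounded set with this property is
totally bounded in $B$.

\subsection{Spectral triples and compact quantum metric spaces}

A \emph{spectral triple} $(\cA,\cH,D)$ on a unital C$^\ast$-algebra
$A\subseteq\mathcal B(\cH)$ consists of a dense unital $\ast$-subalgebra $\cA$
and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\cA$
preserves the domain of $D$ and $[D,a]$ is bounded. An \emph{even} triple comes
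with a grading, that is, a self-adjoint unitary commuting with $A$ and
anticommuting with $D$. An \emph{odd} triple comes without one. The triple is a
\emph{spectral metric space} if only scalars in $\cA$ commute with $D$ and
Connes' distance induces the weak-$\ast$ topology on the state space.

\begin{theorem}[{\cite[Theorem 1.8]{Rieffel98}}]\label{Criterion}
A spectral triple $(\cA,\cH,D)$ is a spectral metric space if and only if
$\{a\in\cA\mid\|[D,a]\|\leq1\}$ is totally bounded modulo scalars.
\end{theorem}

\subsection{Length functions and invariant means}

A \emph{length function} on $G$ is a map $\ell:G\to[0,\infty)$ which vanishes
exactly at $e$ and satisfies $\ell(g^{-1})=\ell(g)$ and
$\ell(gh)\leq\ell(g)+\ell(h)$. It is \emph{proper} if all balls
$B_r:=\{g\mid\ell(g)\leq r\}$ are finite. Multiplication by $\ell$ on
$\ell^2(G)$ is denoted by $M_\ell$.

Let $H\leq G$ and let $\mu$ be an \emph{invariant mean} on $H$, that is, a state
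on $\ell^\infty(H)$ invariant under left translations. Since
$|\ell(sh)-\ell(h)|\leq\ell(s)$, we can define $f_\mu:G\to\R$ by
\[
f_\mu(s):=\mu\big(h\mapsto\ell(sh)-\ell(h)\big),
\]
and $|f_\mu|\leq\ell$. For $k\in H$, the difference $f_\mu(sk)-f_\mu(k)$ is the
mean of $h\mapsto\ell(skh)-\ell(kh)$. Invariance therefore gives
\begin{equation}\label{Additive}
f_\mu(sk)=f_\mu(s)+f_\mu(k)\qquad(s\in G,\ k\in H).
\end{equation}
In particular, $f_\mu|_H$ is a homomorphism.

\begin{definition}[{\cite[Definition 2.10]{Klisse}}]\label{Separated}
A finitely generated subgroup $H\leq G$ is \emph{separated with respect to
$\ell|_H$} if the homomorphisms $f_\mu|_H$, for $\mu$ an invariant mean on $H$,
span $\operatorname{Hom}(H,\R)$.
\end{definition}

The definition in \cite{Klisse} is phrased in terms of the functions
$\varphi_k(h)=\ell(h)-\ell(k^{-1}h)$ and the torsion-free part of $H/[H,H]$. It
is the same, because $\mu(\varphi_k)=-f_\mu(k^{-1})=f_\mu(k)$ and every
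homomorphism $H\to\R$ factors through that torsion-free part.

\section{Spectral triples on crossed product
C$^\ast$-algebras}\label{CrossedProducts}

From now on, $(\cA,\cH_A,D_A)$ is an odd or even spectral metric space on a
separable unital C$^\ast$-algebra $A$, and $\ell$ is a proper length function on
$G$. The action $\alpha:G\to\operatorname{Aut}(A)$ is \emph{metrically
equicontinuous}: it preserves $\cA$, and $\sup_g\|[D_A,\alpha_g(a)]\|<\infty$
for each $a\in\cA$.

\subsection{Crossed product C$^\ast$-algebras}

For $S\subseteq G$, let $C_c(S,\cA)$ be the space of finite sums
$x=\sum_{g\in S}a_g\lambda_g$ with $a_g\in\cA$. Such a sum acts on
$\cH_A\otimes\ell^2(G)$ as the matrix
\[
x_{s,t}=\alpha_{s^{-1}}(a_{st^{-1}})\qquad(s,t\in G),
\]
and $A\rtimes_{\alpha,r}G$ is the norm closure of $C_c(G,\cA)$. For
$\psi:G\to\C$ and $S\subseteq G$ we put
\[
\psi\cdot x:=\sum_g\psi(g)a_g\lambda_g,\qquad
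x|_S:=\sum_{g\in S}a_g\lambda_g.
\]
For $f:G\to\R$ we put
\[
L_f(x):=\big\|\big((f(s)-f(t))x_{s,t}\big)_{s,t}\big\|\in[0,\infty],
\]
so that $L_\ell(x)=\|[1\otimes M_\ell,x]\|$. Finally, let
\[
\cQ(S):=\{x\in C_c(S,\cA)\mid\|[D_A\otimes1,x]\|\leq1,\ L_\ell(x)\leq1\}.
\]

The two parities can be treated together. In the even case let $\gamma$ be the
grading. In the odd case let $A$ act diagonally on $\cH_A\oplus\cH_A$, replace
$D_A$ by $\left(\begin{smallmatrix}0&D_A\\D_A&0\end{smallmatrix}\right)$, and
let $\gamma:=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. This
changes none of the norms above. In both cases the Dirac operator of
\cite{HSWZ13} is
\[
D=D_A\otimes1+\gamma\otimes M_\ell,
\]
and $(C_c(G,\cA),\cH_A\otimes\ell^2(G),D)$ is a spectral triple of the opposite
parity; see \cite[Theorem 2.7 and Subsection 2.4]{HSWZ13}, and \cite{AKK} for
real-valued lengths. In the sum
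\[
[D,x]=[D_A\otimes1,x]+(\gamma\otimes1)[1\otimes M_\ell,x],
\]
conjugation by $\gamma\otimes1$ negates the first term and fixes the second. So
neither term has norm greater than $\|[D,x]\|$, and
\[
\tfrac12\cQ(G)\subseteq\{x\mid\|[D,x]\|\leq1\}\subseteq\cQ(G).
\]
By Theorem \ref{Criterion}, \emph{the triple is a spectral metric space exactly
when $\cQ(G)$ is totally bounded modulo scalars.}

We need two facts about the matrix of $x$.

\begin{lemma}\label{Matrices}
Let $x\in C_c(G,\cA)$.
\begin{enumerate}
\item For every $w:G\times G\to\C$ and $u\in G$, the matrices
$(w(s,t)x_{s,t})_{s,t}$ and $(w(su,tu)x_{s,t})_{s,t}$ have the same norm.
\item If $x\in\cQ(G)$, then $x|_{Kg}\in\cQ(Kg)$ for every subgroup $K\leq G$ and
every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x_{s,t}=\alpha_u(x_{su,tu})$. So the second matrix arises from the
first by relabelling the indices and applying $\alpha_u$ to every entry. The
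latter operation is an automorphism of each $M_n(A)$, hence isometric.

(2) The two commutators have entries $[D_A,x_{s,t}]$ and
$(\ell(s)-\ell(t))x_{s,t}$. Passing to $x|_{Kg}$ keeps the entries with
$st^{-1}\in Kg$ and deletes the others. The entries kept form the blocks
$Ku\times g^{-1}Ku$, one for each coset $Ku$. Different blocks share no row and
no column, so the norm does not increase.
\end{proof}

\subsection{Crossed products as compact quantum metric spaces}

In this subsection $G$ is finitely generated, $H\leq G$ is a finite index
subgroup which is separated with respect to $\ell|_H$, and $N:=[H,H]$. The proof
rests on the following observation.

\begin{lemma}\label{Averaging}
$L_{f_\mu}(x)\leq L_\ell(x)$ for every invariant mean $\mu$ on $H$ and every
$x\in C_c(G,\cA)$.
\end{lemma}

\begin{proof}
Let $E\subseteq G$ be finite and let $(\xi_t)_{t\in E}$, $(\eta_s)_{s\in E}$ be
unit vectors in $\cH_A\otimes\ell^2(E)$. By Lemma \ref{Matrices}(1),
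\[
\Big|\sum_{s,t\in E}\big(\ell(sh)-\ell(th)\big)
\langle x_{s,t}\xi_t,\eta_s\rangle\Big|\leq L_\ell(x)
\qquad\text{for all }h\in H.
\]
Applying the state $\mu$ to this finite sum, as a function of $h$, preserves the
bound and replaces $\ell(sh)-\ell(th)$ by $f_\mu(s)-f_\mu(t)$.
\end{proof}

\begin{proposition}\label{Approximation}
There are a constant $C$ and functions $\psi_R:G\to[0,1]$, $R\geq1$, each
constant on every coset $Ng$ and zero on all but finitely many of them, such
that
\[
\|x-\psi_R\cdot x\|\leq\frac CR\,L_\ell(x)\qquad\text{for all }x\in C_c(G,\cA).
\]
\end{proposition}

\begin{proof}
Let $m$ be the rank of $H/N$. If $m=0$, then $N$ has finite index in $G$ and we
take $\psi_R=1$. Otherwise choose invariant means $\mu_1,\dots,\mu_m$ for which
the $f_{\mu_j}|_H$ form a basis of $\operatorname{Hom}(H,\R)$, and set
$F:=(f_{\mu_1},\dots,f_{\mu_m}):G\to\R^m$. Fix a smooth compactly supported
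$\chi:\R^m\to[0,1]$ with $\chi(0)=1$, and define
\[
\psi_R(g):=\chi\big(F(g^{-1})/R\big).
\]
By \eqref{Additive}, $F((hg)^{-1})=F(g^{-1})-F(h)$ for $h\in H$. By the choice
of the means, $F|_H$ induces a homomorphism with finite kernel from $H/N$ onto a
lattice in $\R^m$. Hence $\psi_R$ is constant on cosets of $N$, and it is
non-zero on only finitely many of them within each of the finitely many cosets
$Hg$.

For $\theta\in\R^m$ put
$x^\theta:=\sum_g e^{i\theta\cdot F(g^{-1})}a_g\lambda_g$. We claim that
\begin{equation}\label{Lipschitz}
\|x^\theta-x\|\leq[G:H]\,|\theta|\,L_\ell(x).
\end{equation}
Let $f:=\theta\cdot F$, and let $U$ be the diagonal unitary with entries
$e^{if(s)}$. For a bounded self-adjoint $M$ and a bounded $X$ we have
$\|e^{-iM}Xe^{iM}-X\|\leq\|[M,X]\|$, as one sees by differentiating
$\tau\mapsto e^{-i\tau M}Xe^{i\tau M}$. Applying this to the finite square
submatrices of $x$, and then using Lemma \ref{Averaging}, we get
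\[
\|U^\ast xU-x\|\leq L_f(x)\leq|\theta|\,L_\ell(x).
\]
The $(s,t)$ entries of $U^\ast xU$ and $x^\theta$ are $e^{i(f(t)-f(s))}x_{s,t}$
and $e^{if(ts^{-1})}x_{s,t}$. By \eqref{Additive} they agree when $s\in H$.
Thus $\|P_H(x^\theta-x)\|\leq|\theta|L_\ell(x)$. By Lemma \ref{Matrices}(1),
applied to $x^\theta-x$ with $w(s,t)=1_{Hu}(s)$, the operator
$P_{Hu}(x^\theta-x)$ has the same norm as $P_H(x^\theta-x)$. Summing over the
cosets $Hu$ proves \eqref{Lipschitz}.

By Fourier inversion, $\chi(v)=\int\kappa(\theta)e^{i\theta\cdot v}\,d\theta$
for a Schwartz function $\kappa$ with $\int\kappa=\chi(0)=1$. Comparing the
finitely many coefficients gives
\[
\psi_R\cdot x-x=\int_{\R^m}\kappa(\theta)\,(x^{\theta/R}-x)\,d\theta.
\]
So \eqref{Lipschitz} yields the estimate, with
$C=[G:H]\int|\theta|\,|\kappa(\theta)|\,d\theta$.
\end{proof}

\begin{theorem}\label{Main}
The triple $(C_c(G,\cA),\cH_A\otimes\ell^2(G),D)$ is a spectral metric space if
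and only if $\cQ(Ng)$ is totally bounded modulo scalars for every $g\in G$. This
condition holds whenever $N$ is finite.
\end{theorem}

\begin{proof}
The condition is necessary since $\cQ(Ng)\subseteq\cQ(G)$. Suppose that it
holds. Given $R\geq1$, let $Ng_1,\dots,Ng_n$ be the distinct cosets on which
$\psi_R$ is non-zero. By Proposition \ref{Approximation} and Lemma
\ref{Matrices}(2), every $x\in\cQ(G)$ lies within $C/R$ of
\[
\psi_R\cdot x=\sum_{j=1}^n\psi_R(g_j)\,x|_{Ng_j}
\in\sum_{j=1}^n\psi_R(g_j)\,\cQ(Ng_j).
\]
The set on the right is totally bounded modulo scalars. As $R$ is arbitrary, so
is $\cQ(G)$.

Now let $N$ be finite. Lemma \ref{Matrices}(2) with $K=\{e\}$ gives
$\cQ(Ng)\subseteq\sum_{k\in Ng}\cQ(\{k\})$. If $a\lambda_k\in\cQ(\{k\})$, the
$(e,k^{-1})$ entries of its two commutators show that
\[
\|[D_A,a]\|\leq1\qquad\text{and}\qquad\ell(k)\|a\|\leq1.
\]
By Theorem \ref{Criterion}, these elements $a$ form a set which is totally
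bounded modulo scalars. This settles $k=e$. For $k\neq e$ the set is also
bounded, hence totally bounded, and so is $\cQ(\{k\})$.
\end{proof}

\begin{remark}\label{AnySubgroup}
The last proof applies to any subgroup $N$ of any $G$ for which the conclusion
of Proposition \ref{Approximation} holds.
\end{remark}

\section{Length functions with bounded doubling}\label{Doubling}

Following \cite{ChristRieffel}, we say that $\ell$ has \emph{bounded doubling}
if there is a constant $c$ with $\#B_{2r}\leq c\,\#B_r$ for all $r\geq1$. We
first check that the groups of interest have this property.

\begin{lemma}\label{Growth}
Let $H\leq G$ have finite index, and let $p:H\to\Z^m$ be a surjective
homomorphism with finite kernel such that $|p(h)|/(1+\ell(h))$ is bounded on
$H$. Then $\ell$ has bounded doubling.
\end{lemma}

\begin{proof}
Lift the standard basis of $\Z^m$ to $h_1,\dots,h_m\in H$. There is a finite set
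$T\subseteq G$ such that each $g\in G$ is uniquely of the form
$h_1^{n_1}\cdots h_m^{n_m}t$ with $n\in\Z^m$ and $t\in T$. By subadditivity and
the hypothesis, the ratio of $1+\ell(g)$ to $1+|n|$ lies between two positive
constants. Hence the same is true of $\#B_r/r^m$ for $r\geq1$.
\end{proof}

The lemma applies in the following two situations.
\begin{enumerate}
\item[(a)] $H$ is separated and $[H,H]$ is finite. Take for $p$ the projection
onto the torsion-free part of $H/[H,H]$. Its coordinates are linear combinations
of functions $f_\mu|_H$, and $|f_\mu|\leq\ell$.
\item[(b)] $H\cong\Z^m$, and $\ell$ is a word length function on $G$ or
$\ell|_H$ is an orbit length $h\mapsto d(y,h.y)$ for a proper cocompact
isometric action on a proper geodesic space. Here $\ell|_H$ is quasi-isometric
to a word length on $H$, by the \v{S}varc--Milnor lemma.
\end{enumerate}

The estimates \eqref{Convolution} and \eqref{Corner} below are, for $A=\C$,
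essentially \cite[Propositions 3.1 and 2.1]{ChristRieffel}. Christ and Rieffel
combine them by means of an auxiliary seminorm and two interlacing families of
annuli. We replace that part of their argument by the identity
\eqref{Telescope}.

\begin{proposition}\label{Telescoping}
If $\ell$ has bounded doubling, then the conclusion of Proposition
\ref{Approximation} holds with $N=\{e\}$.
\end{proposition}

\begin{proof}
For finite sets $E,E'\subseteq G$ put $\phi_{E,E'}(g):=\#(E\cap gE')$. Then
$\phi_{E,E'}(st^{-1})=\sum_u1_E(su)1_{E'}(tu)$, so, entry by entry,
\[
\phi_{E,E'}\cdot x=\sum_{u\in G}P_{Eu^{-1}}\,x\,P_{E'u^{-1}}.
\]
Every summand has norm $\|P_ExP_{E'}\|$ by Lemma \ref{Matrices}(1). Since
$\sum_u\|P_{Eu^{-1}}\xi\|^2=\#E\,\|\xi\|^2$, and likewise for $E'$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{Convolution}
\|\phi_{E,E'}\cdot x\|\leq(\#E\,\#E')^{1/2}\,\|P_ExP_{E'}\|.
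\end{equation}
If $E\cap B_{2r}=\emptyset$ and $E'\subseteq B_r$, then $X:=P_ExP_{E'}$
satisfies
\begin{equation}\label{Corner}
L_\ell(x)\geq\|(1\otimes M_\ell)X\|-\|X(1\otimes M_\ell)\|
\geq2r\|X\|-r\|X\|=r\|X\|.
\end{equation}

For $r\geq1$ let $\psi_r:=\phi_{B_{2r},B_r}/\#B_r$. This function takes values
in $[0,1]$, equals $1$ on $B_r$ and vanishes outside $B_{3r}$. If
$\psi_{3r}(g)\neq0$, then $\ell(g)\leq9r$ and so $gB_r\subseteq B_{10r}$.
Therefore
\begin{equation}\label{Telescope}
\psi_{3r}-\psi_r=\psi_{3r}(1-\psi_r)
=\psi_{3r}\,\frac{\phi_{B_{10r}\setminus B_{2r},B_r}}{\#B_r}.
\end{equation}
Applying \eqref{Convolution} to both factors, and \eqref{Corner} to the second,
we obtain
\[
\|(\psi_{3r}-\psi_r)\cdot x\|
\leq\Big(\frac{\#B_{6r}}{\#B_{3r}}\Big)^{1/2}
\Big(\frac{\#B_{10r}}{\#B_r}\Big)^{1/2}\frac{L_\ell(x)}r
\leq\frac{c^{5/2}}r\,L_\ell(x).
\]
Since $\psi_r\cdot x=x$ for large $r$, summing over $r=R,3R,9R,\dots$ gives
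$\|x-\psi_R\cdot x\|\leq\frac32c^{5/2}R^{-1}L_\ell(x)$.
\end{proof}

\begin{corollary}\label{DoublingCorollary}
If $\ell$ has bounded doubling, then $(C_c(G,\cA),\cH_A\otimes\ell^2(G),D)$ is a
spectral metric space. In particular, this holds in the situations \textup{(a)}
and \textup{(b)} above.
\end{corollary}

\begin{proof}
Combine Proposition \ref{Telescoping} with Remark \ref{AnySubgroup} and Lemma
\ref{Growth}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKK} A. Austad, J. Kaad, D. Kyed, \emph{Quantum metrics on crossed
products with groups of polynomial growth}, arXiv:2312.12220.

\bibitem{AustadKyed} A. Austad, D. Kyed, \emph{Cartesian products of groups as
quantum metric spaces} (also listed as \emph{Length functions and quantum
metrics on group algebras}), arXiv:2611.18178.

\bibitem{ChristRieffel} M. Christ, M. A. Rieffel, \emph{Nilpotent group
C$^\ast$-algebras as compact quantum metric spaces}, Canad. Math. Bull. 60
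(2017), 77--94; arXiv:1508.00980.

\bibitem{Connes89} A. Connes, \emph{Compact metric spaces, Fredholm modules, and
hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem{HSWZ13} A. Hawkins, A. Skalski, S. White, J. Zacharias, \emph{On
spectral triples on crossed products arising from equicontinuous actions}, Math.
Scand. 113 (2013), 262--291.

\bibitem{Klisse} M. Klisse, \emph{Crossed products as compact quantum metric
spaces}, Canad. J. Math., published online 2024; arXiv:2303.17903.

\bibitem{OzawaRieffel} N. Ozawa, M. A. Rieffel, \emph{Hyperbolic group
C$^\ast$-algebras and free-product C$^\ast$-algebras as compact quantum metric
spaces}, Canad. J. Math. 57 (2005), 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of
compact groups}, Doc. Math. 3 (1998), 215--230.

\bibitem{Rieffel02} M. A. Rieffel, \emph{Group C$^\ast$-algebras as compact
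quantum metric spaces}, Doc. Math. 7 (2002), 605--651.

\end{thebibliography}

\end{document}
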